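\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\ls}{\lesssim}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\sT}{\mathsf T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[The optimal threshold for periodic gKdV type equations]{Weighted trilinear estimates and the optimal well-posedness threshold for periodic generalized KdV type equations}
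\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\p_tu+L_{\al+1}u+\p_xf(u)=F$ on the circle, where $f$ is smooth and the symbol of $L_{\al+1}$ behaves like $|\xi|^\al\xi$, $1\le\al\le2$. For entire $f$ and $F=0$, Molinet and Tanaka proved unconditional local well-posedness in $H^s(\T)$ for $s\ge1-\al/4$, $s>1/2$. We prove it for $s>s_c(\al)$, where $s_c(\al)=1/2$ if $\al\ge(\sqrt{33}-1)/4$ and $s_c(1)=(\sqrt{181}-7)/12\approx0.5378$. This exponent is optimal for the class when forces in $L^1_tH^s$ are allowed: for $1/2<s<s_c(\al)$ we construct two solutions with the same datum and force. The main tool is a weighted trilinear estimate derived from refined decoupling. Global existence results in the energy space follow for $\al>1.054$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of
\begin{equation}\label{eq}
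\p_tu+L_{\al+1}u+\p_x(f(u))=F,\qquad u(0)=u_0,\qquad x\in\T=\R/2\pi\mathbb Z .
\end{equation}
Here $1\le\al\le2$, the force $F$ is given and may vanish, and we make two assumptions.

\begin{hyp}\label{h1}
The symbol of $L_{\al+1}$ is $-ip$, where $p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and odd, with $p'(\xi)\sim\xi^\al$ and $p''(\xi)\sim\xi^{\al-1}$ for large positive $\xi$.
\end{hyp}
\begin{hyp}\label{h2}
The function $f:\R\to\R$ is of class $C^\I$.
\end{hyp}

The model cases are the generalized KdV equation, $p=\xi^3$, and the generalized Benjamin--Ono equation, $p=\xi|\xi|$.

Let us review what is known for $F=0$. Molinet and Tanaka introduced this class of symbols, with $f$ entire, in \cite{MT22}. In \cite{MT} they obtained unconditional well-posedness for $s\ge1-\al/4$, $s>1/2$; see \cite{MT25} for the real line. For polynomial $f$ and $p=\xi|\xi|^\al$, well-posedness is known for $s\ge1/2$ if $\al=2$ \cite{CKSTT}, for $s>\frac13+\frac1{3\al}$ if $3/2<\al<2$ \cite{Shin}, and for $s\ge3/4$ if $\al=1$ \cite{KS}. For $\al=1$ and power nonlinearities, solutions exist for all $s>1/2$ \cite{KS}, and they are unique in the cubic case \cite{Ki}. Non-unique singular solutions below $H^{1/2}$ are constructed in \cite{GMPR}.

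It is natural to ask whether \eqref{eq} is well-posed for all $s>1/2$. We answer this for the forced problem. Let $\ka_c=\ka_c(\al)$ be the least $\ka\ge0$ such that
\begin{equation}\label{poly}
6\ka^2+13(\al+1)\ka+4\al^2+2\al-8\ge0,
\end{equation}
and set
\[
s_c(\al)=\frac{1+\ka_c}2,\qquad \al_0=\frac{\sqrt{33}-1}4\approx1.186,\qquad s_1(\al)=\frac{(6-\al)(\al+1)}{11\al+8}.
\]
Then $s_c=1/2$ for $\al\ge\al_0$, and $1/2<s_1<s_c$ for $\al<\al_0$. For every $\al<2$ we have $s_c<1-\al/4$.

The following heuristic explains this exponent. A wave of frequency $N$ feels the potential $Nf'(u)$, averaged along its ray. Three waves of frequency $K$, with $K^{\al+1}=N^\al k$, can create a potential of wavelength $1/k$ that travels with it. This resonance also appears in \cite{Shin}. Our main new ingredient shows that the depth of the potential is essentially at most $Nk^{1/4}K^{-3s}$, and this is attained. If the depth exceeds $N^{\al-1}k^2$, the wave can be trapped at scale $1/k$. It then amplifies perturbations at the rate $N^{1-2s}k$. Both effects are critical at $s=s_c$, $k=N^{\ka_c}$.

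\begin{defn}
Let $s>1/2$. A solution is a function $u\in L^\I(0,T;H^s)$ satisfying \eqref{eq} in the sense of distributions. The problem is \emph{unconditionally locally well-posed} in $H^s$ if each ball of data $(u_0,F)\in H^s\times L^1(0,1;H^s)$ admits a time $T>0$ with the following properties. For data in the ball there is exactly one solution in $L^\I(0,T;H^s)$. It belongs to $C([0,T];H^s)$, and depends continuously on the data in that space.
\end{defn}

\begin{thm}[Unconditional well-posedness]\label{main}
Under Hypotheses \ref{h1}--\ref{h2}, with $1\le\al\le2$, problem \eqref{eq} is unconditionally locally well-posed in $H^s(\T)$ for every $s>s_c(\al)$. For any $s'\in(s_c,s]$, the existence time is bounded below in terms of $\|u_0\|_{H^{s'}}+\|F\|_{L^1H^{s'}}$.
\end{thm}

\begin{thm}[Optimality]\label{neg}
Let $1\le\al<\al_0$, and let $f\in C^\I$ not be a polynomial of degree at most three. Assume one of the following.
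\begin{enumerate}
\item[(i)] $1/2<s<s_c(\al)$, and $p$ is the symbol built in Subsection \ref{traps}. It satisfies Hypothesis \ref{h1} and depends only on $\al$.
\item[(ii)] $1/2<s<s_1(\al)$, and $p$ is any symbol satisfying Hypothesis \ref{h1}.
\end{enumerate}
Then there are a constant $u_0$, a time $T>0$ and an arbitrarily small $F\in L^1(0,T;H^s)$, smooth for $t>0$, such that \eqref{eq} has two solutions in $C([0,T];H^s)$ which do not coincide on any interval $[0,T']$.
\end{thm}

\begin{rem}
Thus $s_c$ cannot be lowered in Theorem \ref{main}. Moreover, for each admissible $p$ and each $f$ as in Theorem \ref{neg}, well-posedness holds for all $s>1/2$ if and only if $\al\ge\al_0$.

Theorem \ref{main} includes the case $F=0$, but the proof of Theorem \ref{neg} needs the force. We do not prove optimality for $F=0$, and we do not treat $s=s_c$. For the particular symbol $\xi|\xi|^\al$ with $\al<\al_0$, we only locate the threshold in $[s_1,s_c]$.
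\end{rem}

The global results of \cite{MT}, proved there for $\al\ge4/3$, extend as follows.

\begin{cor}[Global existence]\label{glob}
Let $F=0$, $\frac{5+\sqrt{370}}{23}<\al\le2$ and $s\ge\al/2$, and put $\mathcal F(x)=\int_0^xf$. The solution is global and bounded in $H^{\al/2}$ in each of the following cases: $\|u_0\|_{H^{\al/2}}$ is small; $\mathcal F$ is bounded above; $|\mathcal F(x)|\ls1+|x|^{q+1}$ for some $q<2\al+1$.
\end{cor}

Several tools are borrowed. Frequency-dependent time localization and the treatment of non-resonant interactions follow \cite{KT,MV,MT}. Refined decoupling is due to \cite{GIOW}, and was applied to weighted estimates in \cite{CIW}. Our gauge descends from \cite{Tao,HIKK}, and the interaction identity from \cite{PV,IT}. The idea of turning a linear instability into forced non-uniqueness comes from \cite{V,ABC}.

Section 2 fixes notation and Section 3 proves the trilinear estimate. Sections 4 and 5 contain energy and Strichartz estimates for the linearized equation. Theorem \ref{main} and Corollary \ref{glob} are proved in Section 6, and Theorem \ref{neg} in Section 7.

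\section{Notation, Function Spaces and Basic Estimates}

\subsection{Notation}
We give $\T$ total measure one and write $L=L_{\al+1}$, $\cL=\p_t+L$, $D_x=-i\p_x$. A free wave is a solution of $\cL y=0$. Let $z_N=P_Nz$, for dyadic $N\ge1$, be the Littlewood--Paley pieces of $z$, and let $P_0z$ be its mean. In weights and norms, $N=0$ counts as $N=1$.

Fix an even smooth $\chi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The operators $R_{\le\La}$ and $Q_{\le\La}$ have symbols $\chi(\tau/\La)$ and $\chi((\tau-p(\xi))/\La)$, and $R_{>\La}$, $Q_{>\La}$ are their complements. We call $|\tau-p(\xi)|$ the modulation. Translation is denoted by $\sT_y$, and an \emph{average of translates} is a convolution with a measure of mass $O(1)$.

We write $B^\sigma=B^\sigma_{2,\I}(\T)$, $\|z\|_A=\sum|\hat z(\xi)|$, and $\|\cdot\|_q$ for space-time Lebesgue norms. The exponent $\e>0$ is arbitrarily small and may change between lines. A Galilean change of variables lets us assume $f'(0)=0$.

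Inequality \eqref{poly} at $\ka_c$ can be rewritten as
\begin{equation}\label{crit}
\al-1+2\ka_c\ge1+\frac{\ka_c}4-\frac{3s_c(\al+\ka_c)}{\al+1},
\end{equation}
with equality if $\al\le\al_0$. We also need
\begin{equation}\label{num}
\ka_c<\tfrac1{13},\qquad \al-1+2\ka_c\ge\tfrac17,\qquad \tfrac{5\al s_c}{2\al+1}\ge\tfrac67 .
\end{equation}
The first two follow by evaluating the polynomial at $\frac1{13}$ and, when $\al\le8/7$, at $\frac1{14}-\frac{\al-1}2$. The third follows from the second, since $\frac{5\al s_c}{2\al+1}\ge\frac56(1+\ka_c+\frac{\al-1}5)$.

If $\xi_1+\xi_2+\xi_3=0$ and $\max|\xi_i|$ is large, then
\begin{equation}\label{res}
|p(\xi_1)+p(\xi_2)+p(\xi_3)|\sim\max|\xi_i|^\al\min|\xi_i| .
\end{equation}
Indeed, $p(\xi+\xi')-p(\xi)-p(\xi')=\int_0^{\xi'}(p'(\xi+t)-p'(t))dt$ for $0<\xi'\le\xi$.

\subsection{Function Spaces}
Until the end of Section 6 we fix
\[
s_c<s<\tfrac35,\qquad s\le r\le\tfrac43,\qquad 0<T\le1,\qquad 0\le\ka\le\ka_0:=1-\tfrac\al2,
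\]
and put $\gamma=\ka+1-2s$. Functions on $[0,T]$ are extended by zero. For $z$ supported in a time interval of length at most one, set
\[
\|z\|_{Z_N}=\|z\|_{L^\I L^2}+\sup_{|J|=1/N}\|\cL z\|_{L^1(J;L^2)},\qquad
\|z\|_{Y_N}=\|z\|_{Z_N}+N^{-\ka/4}\|z\|_4 .
\]
Here $\cL z$ may be a measure in time, so jumps are allowed. Let $\|z\|_{Y^\sigma}=\sup_NN^\sigma\|z_N\|_{Y_N}$. We write $Y^\sigma_\ka$ when the value of $\ka$ matters. These norms are invariant under space-time translations.

\subsection{Basic Estimates}
By Duhamel's formula,
\begin{equation}\label{mod}
\begin{gathered}
\|z(t)-e^{-t'L}z(t-t')\|_{L^1_tL^2}\ls N|t'|\|z\|_{Z_N},\\
\|Q_{>\La}z\|_{L^1L^2}\ls N\La^{-1}\|z\|_{Z_N},
\end{gathered}
\end{equation}
and $Q_{\le\La}$ is bounded on $L^\I L^2$. On an interval of length at most $1/N$, $z$ is a superposition of free waves cut off to subintervals, of total mass $O(\|z\|_{Z_N})$. We call the resulting reduction to free waves \emph{transference}.

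\begin{lem}
Let $J$ be an interval, and let $z,z'$ have $Z_N$ norm at most one. If $z$ has frequencies $\sim N$, then
\begin{equation}\label{smo}
\sup_x\int_J|z|^2dt\ls|J|+N^{-\al},\qquad \|z\|_4^4\ls N^{\ka_0}.
\end{equation}
If the frequencies $\xi,\xi'$ of $z,z'$ are $O(N)$ and satisfy $||\xi|-|\xi'||\gtrsim N$, then
\begin{equation}\label{bil}
\|zz'\|^2_{L^2(J\times\T)}\ls|J|+N^{-\al}.
\end{equation}
\end{lem}
\begin{proof}
We may take $N$ large, $|J|\le1/N$ and free waves. For $\delta$-separated $\omega_j$ one has $\int_J|\sum c_je^{it\omega_j}|^2\ls(|J|+\delta^{-1})\sum|c_j|^2$. Apply this to the values $p(\xi)$ and, for fixed $m$, to $p(\xi)+p(m-\xi)$. These are $cN^\al$-separated on each of $O(1)$ intervals. This gives the first and third bounds.

For the second, take positive frequencies. Then $p(\xi)+p(m-\xi)$ has second derivative $\sim N^{\al-1}$, so it lies in a given interval of length $N$ for $O(N^{\ka_0})$ integers $\xi$. Hence $\|z^2\|^2_{L^2(J\times\T)}\ls N^{\ka_0-1}$, and we sum over $J$.
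\end{proof}

In particular, if $z_i$ has frequencies $\sim N_i$, then
\begin{equation}\label{bil2}
\|z_1z_2\|_2\ls\min(N_1,N_2)^{\ka/2}\|z_1\|_{Y_{N_1}}\|z_2\|_{Y_{N_2}} .
\end{equation}

\section{A Weighted Trilinear Estimate}

Fix $\Theta$ on $\R$ with $\Theta(x)\sim(1+x^2)^{-1}$ and $\hat\Theta$ compactly supported. Put $\Theta_M=M\Theta(M\cdot)$.

\begin{prop}\label{tri}
Let $1\ll K\ll N$ and $M\ge1$. Let $z$ have frequencies $\sim N$ and $\|z\|_{Z_N}\le1$, and put $w=\Theta_M*_x|z|^2$. Let $y_1,y_2,y_3$ have $Z_K$ norm at most one and frequencies
\[
|\xi_1|\sim|\xi_2|\sim K,\qquad|\xi_3|\ls K,\qquad ||\xi_3|-|\xi_i||\gtrsim K\quad(i=1,2).
\]
Then $\iint|y_1y_2y_3|w\ls M^{1/2}$. If moreover $K^{\al+1/2}\le N^\al$ and $M\le K^{1/2}$, then
\[
\iint|y_1y_2y_3|w\ls K^\e M^{1/4}.
\]
\end{prop}

We use the refined decoupling theorem \cite[Theorem 4.2 and Corollary 4.3]{GIOW} in the following form. Consider the graph of a $C^2$ function on an interval of length $O(1)$, with bounded slope and second derivative $\sim1$. Cut its $K^{-1}$-neighbourhood into $K^{-1/2}\times K^{-1}$ blocks. For each block, cover a ball of radius $\sim K$ by boundedly overlapping $K^{1/2+\delta}\times K$ tubes normal to it. Let $\varphi=\sum\varphi_{\mathbb t}$ be a sum over some of these tubes $\mathbb t$, where, up to rapidly decaying tails, $\varphi_{\mathbb t}$ is supported in $\mathbb t$ and has Fourier support in the corresponding block. If $Y$ is a union of $K^{1/2}$-squares, each meeting at most $m$ of the chosen tubes, then for $\delta\ll\e$
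\begin{equation}\label{rd}
\int_Y|\varphi|^6\ls K^\e m^2\sum\int|\varphi_{\mathbb t}|^6 .
\end{equation}
The constant depends only on $\e$ and the stated bounds on the curve. See also \cite{GMW} for uniformity of decoupling in this class of curves.

\begin{lem}\label{dec}
Let $y$ be a free wave with frequencies $\sim K$ and $L^2$ norm at most one. Split $y=\sum y_I$ over frequency intervals of length $K^{1/2}$ with centres $\xi_I$, and put
\[
g=1+\sum_I|y_I|^2*\omega_I,\qquad\omega_I(t,x)=\Theta_{K^\al}(t)\,\Theta_{K^{1/2}}(x+p'(\xi_I)t).
\]
If $|J|=K^{-\al}$, then $\iint_{J\times\T}|y|^6g^{-2}\ls K^\e|J|$.
\end{lem}
\begin{proof}
Treat each sign of the frequency separately, and use the variables $(Kx,K^{\al+1}t)$. Then $J\times\T$ becomes a box of side $\sim K$, and $y$ has Fourier support on a curve as above. Multiply $y$ by a band-limited bump adapted to the box. Decompose each $y_I$ into wave packets $\varphi_{\mathbb t}$ with a band-limited partition of unity adapted to the tubes.

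Group the packets by the dyadic size $\beta$ of $\|\varphi_{\mathbb t}\|_\I$. Those with $\beta<K^{-10}$ are negligible, so there are $O(\log K)$ groups. The Fourier support of $y_I$ gives $|y_I|^2\ls|y_I|^2*\omega_I$. Since $\omega_I$ varies slowly, $\beta^2\ls K^{C\delta}|y_I|^2*\omega_I$ on the tube of each packet of the group. Thus a square meeting $\{g\sim\rho\}$ meets $O(K^{C\delta}\rho\beta^{-2})$ tubes of the group. Also $\sum\int|\varphi_{\mathbb t}|^6\ls\beta^4\sum\int|\varphi_{\mathbb t}|^2\ls\beta^4K^2$.

By \eqref{rd}, the average of $|y|^61_{g\sim\rho}$ over the box is $O(K^\e\rho^2)$. Sum over dyadic $1\le\rho\ls K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
We have $w\ls M$, and $w$ is an average of translates of $|z|^2$. Hence \eqref{bil} gives
\[
\iint|y_1y_2y_3|w\ls\|y_1y_3\|_2\,M^{1/2}\Big(\iint|y_2|^2w\Big)^{1/2}\ls M^{1/2}.
\]

For the second bound, transference reduces us to free waves $y_i$ on an interval $J$ of length $K^{-\al}$. We must bound the integral over $J\times\T$ by $K^\e M^{1/4}|J|$. Let $g$ be the sum of the functions given by Lemma \ref{dec} for $y_1$ and $y_2$. We claim that
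\begin{equation}\label{kak}
\iint_{J\times\T}g|y_3|^2w\ls|J| .
\end{equation}

Take $\chi_J(t)\ge1_J$, rapidly decaying at scale $|J|$ and with time frequencies $O(K^\al)$. Put $G=\chi_Jg|y_3|^2$. Applying \eqref{bil} to $y_3$ and the translates of each $y_I$ gives $\iint G\ls|J|$. Both $g$ and $w$ have space frequencies $O(K^{1/2})$. So only the part of $|y_3|^2$ with such frequencies contributes to $\iint Gw$. That part, like $g$, has time frequencies $O(K^{\al+1/2})$. We may therefore replace $w$ by $R_{\le CK^{\al+1/2}}w$. This function is bounded, by \eqref{smo} and $K^{\al+1/2}\le N^\al$. The claim follows.

Next, with all integrals over $J\times\T$, \eqref{bil} and Lemma \ref{dec} give for $i=1,2$
\[
\iint|y_i|^4g^{-1}w\ls\Big(\iint|y_i|^2w\Big)^{1/2}\Big(M\iint|y_i|^6g^{-2}\Big)^{1/2}\ls K^\e M^{1/2}|J| .
\]
Combine this with \eqref{kak} by the Cauchy--Schwarz inequality.
\end{proof}

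\section{Energy Estimates for the Linearized Equation}

In Sections 4 and 5, $a=g(u)$, where $g$ is smooth, $g(0)=0$, and $u\in Y^s$ is supported in $[0,T]$. We allow $u$ to take values in $\R^2$, but write Taylor expansions in scalar notation. Constants may depend on $\|u\|_{Y^s}$. The standard composition estimate gives
\[
\|a_M\|_{L^\I L^2}\ls M^{-r}\|u\|_{L^\I B^r},\qquad\|a_M\|_{L^\I A}\ls M^{1/2-s}.
\]

\subsection{Preliminary Technical Estimates}

\begin{lem}\label{T1}
Let $N_2\ls N_1$, and let $z_i$ have frequencies $\sim N_i$ and $\|z_i\|_{Y_{N_i}}\le1$. Then
\[
\Big|\iint a_{N_1}z_1z_2\Big|\ls N_1^{-r}\|u\|_{Y^r}\big(N_2^{\ka-s}+N_2^{-1/2}\big).
\]
\end{lem}
\begin{proof}
For $N_2\ls1$ this is H\"older's inequality. Let $N_2\gg1$, and omit the factor $\|u\|_{Y^r}$. Put $b=g'(u)$. Integrating $g(\sT_yu)=g(u)+b(\sT_yu-u)+O(|\sT_yu-u|^2)$ against the kernel of $P_{N_1}$ gives
\[
\|a_{N_1}-bu_{N_1}\|_2\ls N_1^{-r-s+\ka/2}.
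\]
Here we used $\|\sT_yu-u\|_4^2\ls|y|^{r+s-\ka/2}$, which holds because $r+s<2$.

With $c$ small, let $\ell=cN_2$, $\La=cN_1^\al N_2$ and $b^\flat=R_{\le\ell^{\al+1}}P_{\le\ell}b$. We claim that
\[
\|(b-b^\flat)u_{N_1}\|_2\ls N_1^{-r}\ell^{-s+\ka/2}.
\]
Indeed, $|b-b^\flat|$ is bounded by an average of $|u-\sT_{(t',y)}u|$ against a rapidly decaying kernel at scales $|y|\sim\ell^{-1}$, $|t'|\sim\ell^{-\al-1}$. For the pieces $u_M$ with $M>\ell$, use \eqref{bil2}. For $M\le\ell$, write
\[
u_M-\sT_{(t',y)}u_M=(1-\sT_ye^{t'L})u_M+\sT_y\big(e^{t'L}u_M(t)-u_M(t-t')\big).
\]
The first term has $Z_M$ norm $O((M|y|+M^{\al+1}|t'|)M^{-s})$, and \eqref{bil} applies. By \eqref{mod} and Bernstein's inequality, the second has $L^2L^\I$ norm $O(M^{1-s}|t'|^{1/2})$. Summing over $M$ proves the claim.

By \eqref{bil2}, these two errors contribute $O(N_1^{-r}N_2^{\ka-s})$. By \eqref{mod} and Bernstein's inequality, $b^\flat Q_{>\La}u_{N_1}$ contributes $O(N_1^{-r}N_2^{-1/2})$. Finally, $b^\flat Q_{\le\La}u_{N_1}$ has modulation $O(\La)$. By \eqref{res}, one of $z_1,z_2$ must then have modulation $\gtrsim N_1^\al N_2$, and \eqref{mod} again gives $O(N_1^{-r}N_2^{-1/2})$.
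\end{proof}

Fix $c_0$ small, and then $\e_0$ small. For $N\gg1$ and $1\le M\le\e_0N$, set
\[
\La=c_0N^\al M,\qquad K=(N^\al M)^{\frac1{\al+1}},\qquad a_M^\circ=R_{\le\La}a_M,\qquad a_M^\sharp=R_{>\La}a_M .
\]
Note that $M\le K\le N$ and $NM\le K^2$.

\begin{lem}\label{reso}
Let $z_1,z_2$ have frequencies $\sim N$ and $Z_N$ norm at most one. Then
\[
\Big|\iint a_M^\sharp z_1z_2\Big|\ls N^\e\Big(\mathcal C+MK^{\ka-4s}+N^{\frac\ka2-2s}\|P_M(z_1z_2)\|_2+N^{-\al}M^{\frac12-s}\Big),
\]
where $\mathcal C=\min\{M^{1/2}K^{-3s},\ M^{1/4}K^{-3s}+N^{-6/7}\}$.
\end{lem}
\begin{proof}
The integral is $\iint g(u)\rho$ with $\rho=R_{>\La}P_M(z_1z_2)$. Moreover $|\rho|$ is bounded by an average of time translates of $\Theta_M*_x(|z_1|^2+|z_2|^2)$. In particular $\|\rho\|_\I\ls M$.

Let $1/q=3/2-s$. Call a function \emph{negligible} if its $L^1L^q$ norm is $O(N^\e/\La)$. Since $\|\rho\|_{L^\I L^{q'}}\ls M^{3/2-s}$, such a function contributes the last term of the estimate. Suppose that $\|y\|_{L^1L^2}\ls N^\e M'^{1-s}/\La$, and that $y'$ has frequencies $O(M'')$ with $\|y'\|_{L^\I L^2}\ls M''^{-s}$. Then H\"older's and Bernstein's inequalities give
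\begin{equation}\label{negl}
\|yy'\|_{L^1L^q}\ls N^\e M'^{1-s}M''^{-1/2}/\La,
\end{equation}
which is summable over $M''\gtrsim M'$.

Fix a small $\eta>0$. Losses $N^{O(\eta)}$ are absorbed in $N^\e$. Put
\[
K_-=KN^{-\eta},\qquad u^>=P_{>K_-}u,\qquad u^\flat=R_{\le\La N^{-\eta}}P_{\le K_-}u,\qquad h=u-u^\flat-u^> .
\]
The function $h$ has modulation $\gtrsim\La N^{-\eta}$. So $h^2$ and $hu^>$ are negligible, by \eqref{mod} and \eqref{negl}. With $b_j=g^{(j)}(u^\flat)/j!$,
\[
g(u)=b_0+b_1(u-u^\flat)+b_2(u^>)^2+b_3(u^>)^3+O\big(|u^>|^4+h^2+|hu^>|\big).
\]
The quartic term contributes $O(N^\e MK^{\ka-4s})$. By the derivative bounds for $u^\flat$, we may assume, up to $O(N^{-100})$ in $L^\I$, that each $b_j$ has space frequencies at most $KN^{-\eta/2}$ and time frequencies at most $\La/10$. In particular $b_0$ does not contribute. We also have, for $\ell\ge1$,
\begin{equation}\label{ptw}
|P_{>\ell}b_j|\ls\int|u^\flat-\sT_yu^\flat|\,\Theta_\ell(y)dy .
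\end{equation}
Hence $\|P_{>\ell}b_j\|_{L^\I L^2}\ls\ell^{-s}$ and $\|P_{>\ell}b_j\|_4\ls\ell^{\ka/4-s}$.

\emph{The linear term.} On the Fourier support of $b_1\rho$ we have $|\tau|\ge\La/2$ and $|p(\xi)|\le\La/10$. So $u-u^\flat$ may be replaced by $Q_{>\La/10}u$. Its pieces of frequency $M'\ls M$ contribute $O(M^{1-s}\La^{-1}\|\rho\|_{L^\I L^2})=O(M^{3/2-s}/\La)$. If $M'\gg M$, only the part of $b_1$ of frequency $\sim M'$ matters, and \eqref{negl} applies.

\emph{Reductions for the other terms.} If $M\ge KN^{-3\eta}$, then $K_-\ge N^{1-\e}$. The quadratic and cubic terms then contribute at most $C\|u^>\|_4^2\|\rho\|_2$, which is admissible. So assume $M<KN^{-3\eta}$. Decompose the factors $u^>$ into pieces of frequencies $K_1\ge K_2\ (\ge K_3)$. The Fourier supports force $K_2\gtrsim K_1N^{-\eta}$. Hence the terms with $K_1\ge N^{1-\eta}$ are admissible by the same $L^4\times L^4\times L^2$ bound. There remain $O(\log^3N)$ terms, with $K_1<N^{1-\eta}$.

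\emph{The quadratic term.} Let $\ell=c\La/K_1^\al$ with $c$ small, so that $\ell\gg M$. In the contribution of $P_{\le\ell}b_2$, the two frequencies satisfy $|p(\xi_1)+p(\xi_2)|\ls K_1^\al\ell\ll\La$. So one factor has modulation $\gtrsim\La$, and the term is negligible.

The contribution of $P_{>\ell}b_2$ vanishes unless $\ell\ls KN^{-\eta/2}$. In that case $K_2\sim K_1\gg K$. We use \eqref{ptw}. The function $u^\flat-\sT_yu^\flat$ is an average of time translates of a function with frequencies $O(K_-)$ and $Z_{K_1}$ norm $O(|y|^s)$. We are thus led to integrals of the form in Proposition \ref{tri}, at frequency $K_1$. The product of the norms of the three factors is
\begin{equation}\label{size}
\ls N^\e K_1^{-2s}(\La/K_1^\al)^{-s}=N^\e K_1^{-(2-\al)s}\La^{-s}\ls N^\e K^{-3s}.
\end{equation}

\emph{The cubic term.} The part of $b_3$ with frequencies above $KN^{-2\eta}$ contributes $O(N^\e MK^{\ka-4s})$, by the $L^4$ bounds. In the remaining part, $|\xi_1+\xi_2+\xi_3|\ll K_3$. If $K_3\ll K_1$, the frequency hypotheses of Proposition \ref{tri} hold. Otherwise we cut the frequencies into $O(1)$ intervals of length $cK_1$. In each nonzero term, one $|\xi_i|$ is close to the sum of the other two, and we take that factor as $y_3$. Since $K_3\gtrsim K_-$, the bound \eqref{size} holds again.

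\emph{Conclusion.} Proposition \ref{tri} always gives $N^\e M^{1/2}K^{-3s}$. It gives $N^\e M^{1/4}K^{-3s}$ unless $K_1^{\al+1/2}>N^\al$ or $M>K_1^{1/2}$. Since $K_1^{\al+1}\gtrsim N^{\al-\e}M$, both exceptions imply $K_1^{\al+1/2}\gtrsim N^{\al-\e}$. Then, by \eqref{num},
\[
M^{1/2}K_1^{-(2-\al)s}\La^{-s}\ls N^{\e-\frac{5\al s}{2\al+1}}\le N^{\e-6/7}.\qedhere
\]
\end{proof}

Consequently, there is $\delta>0$ such that
\begin{equation}\label{T2}
M\Big|\iint a_Mz_1z_2\Big|\ls\big(M^{-\delta}+N^{\gamma+\e}\big)\|z_1\|_{Y_N}\|z_2\|_{Y_N}.
\end{equation}
For $a_M^\sharp$, this follows from Lemma \ref{reso} with $\mathcal C\le M^{1/2}K^{-3s}$, since $M\le K$ and $N^{1/2}\le K\le N$. For $a^\circ_M$, one of the $z_i$ has modulation $\gtrsim N^\al M$, and \eqref{mod} gives the bound $M^{1/2-s}$.

\subsection{The Linear Equation}
Let $v$ be a real solution of
\begin{equation}\label{lin}
\cL v+\p_x(av)=G\quad\text{on }(0,T),
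\end{equation}
and put $\cM=\|v\|_{Y^{r-1}}+\|u\|_{Y^r}\|v\|_{Y^{s-1}}$. The paraproduct decomposition and Bernstein's inequality give
\begin{equation}\label{prod}
\|av\|_{B^{r-1}}\ls\|v\|_{B^{r-1}}+\|u\|_{B^r}\|v\|_{B^{s-1}} .
\end{equation}
For $N\gg1$, let $a_<=P_0a+\sum_{1\le M\le\e_0N}a_M$. Then
\begin{equation}\label{para}
\cL v_N+\tfrac12(a_<\p_x+\p_xa_<)v_N=G_N-E,
\end{equation}
where
\[
E=\tfrac12(\p_xa_<)v_N+\p_x[P_N,a_<]v+P_N\p_x((a-a_<)v).
\]

\begin{lem}\label{Elem}
Let $\phi$ be supported in $[0,T]$, with frequencies $\sim N$ and $\|\phi\|_{Y_N}\le1$. Then $|\iint E\phi|\ls N^{1-r}\cM N^{\gamma+\e}$ if $\gamma\ge0$. If $\gamma<0$, then $|\iint E\phi|\ls T^\nu N^{1-r}\cM$ for some $\nu>0$.
\end{lem}
\begin{proof}
We state all bounds in units of $N^{1-r}\cM$. Let $k_N$ be the kernel of $P_N$. Then
\[
[P_N,a_M]v=\int k_N(y)(\sT_ya_M-a_M)\sT_yv\,dy,
\]
and $\sT_ya_M-a_M$ is $M|y|$ times an average of translates of $a_M$. So \eqref{T2} bounds the contribution of $a_M$ to the first two terms of $E$ by $M^{-\delta}+N^{\gamma+\e}$.

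In the third term, Lemma \ref{T1} bounds the contribution of $a_{\sim N}v_M$, $M\ls N$, by $M^\gamma+M^{1/2-s}$. With $r$ replaced by $s$, it bounds that of $a_{N_1}v_{\sim N_1}$, $N_1\gg N$, by $(N^\gamma+N^{1/2-s})(N/N_1)^{r+s-1}$. Summation gives the first claim.

H\"older's and Bernstein's inequalities also bound these three contributions by $TM$, $TM$ and $TN(N/N_1)^{r+s-1}$. If $\gamma<0$, take the smaller of the two bounds before summing.
\end{proof}

The second operator in \eqref{para} is skew-adjoint. Take $\phi=1_{[0,t]}v_N$ in Lemma \ref{Elem}, and use \eqref{prod} for $N\ls1$. For $\gamma<0$ we obtain
\begin{equation}\label{energy}
\|v\|_{L^\I B^{r-1}}\le C_*\big(\|v(0)\|_{B^{r-1}}+\|G\|_{L^1B^{r-1}}\big)+CT^{\nu/2}\cM,
\end{equation}
where $C_*$ is an absolute constant.

\section{Refined Strichartz Estimates}

The next result lowers $\ka$ until \eqref{energy} applies.

\begin{prop}\label{stri}
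Fix $\ka_1\in(\ka_c,2s-1)$. Suppose $\gamma\ge0$, and put $\ka'=\ka_1+\gamma/2$. Then solutions of \eqref{lin} satisfy
\[
\|v\|_{Y^{r-1}_{\ka'}}\ls\cM+\|G\|_{L^1B^{r-1}} .
\]
\end{prop}

Note that $\ka'\le\ka-(2s-1-\ka_1)$.

\begin{proof}
Normalize the right-hand side to one and let $N\gg1$. We multiply \eqref{para} by $N^{r-1}$, project it to positive frequencies, and keep the notation $v_N,G_N,E$. Take a dyadic $k\sim N^{\ka'-\eta}$ with $\eta>0$ small, and put $\mu=N^{\al-1}k^2$. By \eqref{crit} and \eqref{num},
\begin{equation}\label{mu}
N^\e\big(N^{\gamma+1/7}+Nk^{1/4}(N^\al k)^{-\frac{3s}{\al+1}}\big)\ls\mu .
\end{equation}
It suffices to prove $\|v_N\|_4^4\ls k\log^CN$.

\medskip\noindent\textbf{Step 1: removal of the non-resonant potential.}
Consider operators $S=\sum_me^{imx}S^{(m)}(D_x)$, where $S^{(m)}\in C^1$ vanishes unless $\xi,\xi+m\in[N/8,8N]$. Put
\[
\tn S=\sum_m\sup_\xi\big(|S^{(m)}|+N|\p_\xi S^{(m)}|\big).
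\]
The kernel of $S^{(m)}(D_x)$ has $L^1$ norm bounded by the $m$-th summand, so $\|S\|_{L^q\to L^q}\ls\tn S$. If $S,S'$ involve only $|m|\ls M$, the mean value theorem gives
\begin{equation}\label{comm}
\|[S,S']\|_{L^2\to L^2}\ls MN^{-1}\tn S\,\tn{S'} .
\end{equation}

Let $\Pi$ be a smooth cutoff to $[N/8,8N]$, equal to one on $[N/4,4N]$. Put $W_M^\circ=\frac12\Pi(a_M^\circ\p_x+\p_xa_M^\circ)\Pi$, and define $W_M^\sharp$ likewise. Both have $\tn\cdot\ls NM^{1/2-s}$. With $\cL_0=\cL+(P_0a)\p_x$, the operator in \eqref{para} is $\cL_0+\sum_M(W_M^\circ+W^\sharp_M)$.

Let $\Omega=p(\xi+m)-p(\xi)$. For $|m|\sim M$ we have $|\Omega|\ge10\La$, by the choice of $c_0$, and $|\p_\xi\Omega|\ls|\Omega|/N$. Define
\[
S_M^{(m)}=-\sum_{j\ge0}(i\Omega)^{-j-1}\p_t^jW_M^{\circ(m)} .
\]
The series converges by Bernstein's inequality in time. The operator $S_M$ is skew-adjoint, and
\[
[\cL,S_M]=W_M^\circ,\qquad\tn{S_M}\ls M^{-1/2-s}.
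\]
Put $\cL_M=\cL_0+\sum_{M'\le M}W^\circ_{M'}$ and $\cL_{1/2}=\cL_0$. By \eqref{comm}, $[S_M,\cL_M]=-W_M^\circ+O(M^{1/2-s})$ and $[S_M,W_M^\circ]=O(M^{1/2-s})$ in operator norm. Therefore
\[
e^{S_M}\cL_Me^{-S_M}=\cL_M+\int_0^1e^{\theta S_M}[S_M,\cL_M]e^{-\theta S_M}d\theta=\cL_{M/2}+O(M^{1/2-s}).
\]

Let $\cG=e^{S_1}e^{S_2}e^{S_4}\cdots$, so that the highest frequency is removed first. This operator is unitary and conjugates $\cL_0+\sum W^\circ_M$ to $\cL_0+O(1)$. Hence $\cG^{\pm1}$ are bounded on $Z_N$ at frequencies $\sim N$. They are also bounded on $L^4$. By \eqref{comm}, $[\cG,\sum_{M\le k}W_M^\sharp]=O(k)$.

Thus $z=\cG v_N$ has frequencies in $[N/8,8N]$, satisfies $\|z\|_{Z_N}\ls1$, and solves on $(0,T)$
\[
\cL_0z=\mathcal R:=-\sum_{M\le k}W_M^\sharp z+\mathcal R',\qquad
\mathcal R'=\cG\Big(G_N-E-\sum_{M>k}W^\sharp_Mv_N\Big)+O(k)z .
\]
For $\phi$ with frequencies $\sim N$, \eqref{smo} gives $\|\phi\|_{Y_N}\ls N^{1/8}\|\phi\|_{Z_N}$. Moreover $M^{1/4}K^{-3s}$ decreases with $M$, and $NMK^{\ka-4s}\le N^\gamma$. So Lemmas \ref{reso} and \ref{Elem} and \eqref{mu} yield
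\begin{equation}\label{src}
\Big|\iint\mathcal R'\bar\phi\Big|\ls\mu\|\phi\|_{Z_N}.
\end{equation}
It remains to estimate $\|z\|_4$.

\medskip\noindent\textbf{Step 2: the interaction identity.}
Take a Whitney decomposition of the frequency square relative to its diagonal, stopped at side $k$. It consists of squares $I\times I'$ of dyadic side $d\ge k$ with $\operatorname{dist}(I,I')\sim C_1d$, where $C_1$ is large, and of squares of side $k$ near the diagonal. By orthogonality and Bernstein's inequality, the latter contribute $O(k)$ to $\|z^2\|_2^2$.

Let $P_I$ be a smooth cutoff equal to one on $I$, and put $z_I=P_Iz$. Sharp cutoffs have kernels of $L^1$ norm $O(\log N)$. By orthogonality, it is therefore enough to show for each $d$ that
\begin{equation}\label{goal}
\sum_{I,I'}B_{I,I'}\ls k,\qquad B_{I,I'}=\max_y\|z_I\sT_yz_{I'}\|_2^2 .
\end{equation}

Let $\rho_I=|z_I|^2$ and $c_I=p'(\xi_I)$, where $\xi_I$ is the centre of $I$. Then
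\[
(\p_t+P_0a\,\p_x)\rho_I=\p_x(c_I\rho_I+j_I)+2\operatorname{Re}(\bar z_IP_I\mathcal R),
\]
where $j_I$ is the sesquilinear expression in $z_I$ with symbol $\int_0^1(p'(\theta\xi+(1-\theta)\xi')-c_I)d\theta$. Near $I$, the function $p'-c_I$ has size $O(N^{\al-1}d)$ and derivative $O(N^{\al-1})$. It therefore agrees there with the Fourier transform of a measure of mass $O(N^{\al-1}d)$. So $j_I$ is a superposition, with that total mass, of products of translates of $z_I$ and $\bar z_I$.

For each pair choose a maximizing $y$, and differentiate $\int\rho_I\,\p_x^{-1}\sT_y\rho_{I'}\,dx$ in time. Here $\p_x^{-1}$ annihilates constants. The terms containing $P_0a$ cancel. The main term is $(c_{I'}-c_I)\int\rho_I\sT_y\rho_{I'}$, and $|c_{I'}-c_I|\sim C_1N^{\al-1}d$. After integration in time, the terms $\int j_I\sT_y\rho_{I'}$ and $\int\rho_I\sT_yj_{I'}$ are $O(N^{\al-1}dB_{I,I'})$, and can be absorbed. The boundary terms and the terms containing means sum to $O(N^{\al-1}d)$. Fixing the signs and summing over the pairs gives
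\begin{equation}\label{mor}
N^{\al-1}d\sum B_{I,I'}\ls N^{\al-1}d+\Big|\sum_I\operatorname{Re}\iint P_I\mathcal R\;\bar\phi_I\Big|,\qquad\phi_I=\Psi_Iz_I .
\end{equation}
Each $\Psi_I$ is a sum of $O(1)$ functions $\pm\p_x^{-1}\sT_y\rho_{I'}$. It is real and bounded, and has frequencies $O(d)$.

\medskip\noindent\textbf{Step 3: the source term.}
We show that the last term of \eqref{mor} is $O(N^{\al-1}dk)=O(\mu d/k)$. If $d\ge N^{2-\al}/k$, this follows from $\|\mathcal R\|_{L^1L^2}\ls N$. Let $d<N^{2-\al}/k$.

The equation for $\rho_{I'}$ gives $\|(\p_t-c_I\p_x)\Psi_I\|_{L^\I_x}\ls N^{\al-1}d^2+\|\mathcal R\|_{L^2_x}$. Also, $p$ differs from its tangent at $\xi_I$ by $O(N^{\al-1}d^2)$ on the spectra of $z_I$ and $\phi_I$. Hence
\[
\|\cL\phi_I\|_{L^2_x}\ls\|\cL z_I\|_{L^2_x}+\big(N^{\al-1}d^2+\|\mathcal R\|_{L^2_x}\big)\|z_I\|_{L^2_x}.
\]
By orthogonality, $\sum P_I\phi_I$ and all sums $\sum\pm\phi_I$ have $Z_N$ norm $O(1+N^{\al-2}d^2)=O(d/k)$. So \eqref{src} handles $\mathcal R'$.

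Now let $M\le k$, and let $\tilde z_I$ be the projection of $z$ to a fixed dilate of $I$. Freezing the symbol of $W^\sharp_M$ at $\xi_I$ gives
\[
P_IW_M^\sharp z=im_IP_I(a^\sharp_M\tilde z_I)+O_{L^2_x}\big(dM^{1/2-s}\|\tilde z_I\|_{L^2_x}\big),
\]
with $m_I$ real and $O(N)$. The errors sum to $O(d)$. Since $\operatorname{Re}(ia_M^\sharp z_I\bar\phi_I)=0$, only the commutator $[P_I,a_M^\sharp]$ remains.

Write this commutator with its kernel, as in Lemma \ref{Elem}. The modulus of the kernel does not depend on $I$ and is concentrated at scale $1/d$. We obtain $NM/d$ times an average of sums
\[
\sum_I\theta_I\iint\sT_ya_M^\sharp\;\sT_{y'}\tilde z_I\;\bar\phi_I,\qquad|\theta_I|\le1 .
\]
With independent random signs $\epsilon_I$, such a sum equals
\[
\mathbb E\iint\sT_ya^\sharp_M\Big(\sum\epsilon_I\theta_I\sT_{y'}\tilde z_I\Big)\overline{\Big(\sum\epsilon_I\phi_I\Big)} .
\]
Apply Lemma \ref{reso}, with the Bernstein bound $\|P_M(z_1z_2)\|_2\ls M^{1/2}\le N^{\ka/2}$. The result is
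\[
\ls N^\e\frac Mk\big(NM^{1/4}K^{-3s}+N^{\gamma+1/7}\big).
\]
This increases geometrically with $M$, so its sum over $M\le k$ is $O(\mu)$ by \eqref{mu}. This proves \eqref{goal}.
\end{proof}

\section{Local and Global Well-Posedness Results}

\subsection{A Priori Estimate and Estimate for the Difference}
Let $u\in L^\I(0,T;B^r)$ solve \eqref{eq}, and put $\mathfrak R=\|u\|_{L^\I B^s}+\|F\|_{L^1B^s}$. The equation and \eqref{smo} give, for $\ka=\ka_0$,
\begin{equation}\label{Y}
\|u\|_{Y^r_\ka}\le C(\mathfrak R)\big(\|u\|_{L^\I B^r}+\|F\|_{L^1B^r}\big).
\end{equation}
The function $v=\p_xu$ solves \eqref{lin} with $a=f'(u)$ and $G=\p_xF$, and the mean of $u$ is explicit. Apply Proposition \ref{stri} finitely many times, for the exponents $s$ and $r$. This shows that \eqref{Y} holds with some $\ka<2s-1$. No auxiliary regularity of $u$ has been assumed. Now \eqref{energy} gives
\begin{equation}\label{apri}
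\|u\|_{L^\I B^r}\ls\|u_0\|_{B^r}+\|F\|_{L^1B^r}\qquad\text{if }T\le T(\mathfrak R),
\end{equation}
with a constant independent of $\mathfrak R$.

The difference $w=u^1-u^2$ of two solutions satisfies \eqref{lin} with $G=F^1-F^2$ and $a=\int_0^1f'(u^2+\theta(u^1-u^2))d\theta$. Take $r=s$. By \eqref{prod} and \eqref{smo}, we control $\|w\|_{Y^{s-1}_{\ka_0}}$. The same iteration, followed by \eqref{energy}, gives
\begin{equation}\label{diff}
\|w\|_{L^\I B^{s-1}}\ls\|w(0)\|_{B^{s-1}}+\|F^1-F^2\|_{L^1B^{s-1}}
\end{equation}
if $T\le T(\mathfrak R^1+\mathfrak R^2)$.

\subsection{Local Well-Posedness}
We prove Theorem \ref{main} in $H^\sigma$, $\sigma>s_c$. Choose any $s\in(s_c,\min(\sigma,3/5))$. Unconditional uniqueness follows from \eqref{diff} on successive short intervals.

For data smooth in $x$, the classical energy method gives a smooth solution. It persists while $\|\p_xu\|_{L^1L^\I}$ is finite, and obeys linear $H^m$ bounds with constants depending on this norm and on $\|u\|_\I$. By continuity, \eqref{apri} bounds $u$ in $L^\I B^s$, and then in $L^\I B^{4/3}$, up to a time depending only on the $H^s$ norms of the data. Since $\ka<1/5$, \eqref{Y} then controls
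\[
\|\p_xu\|_{L^4L^\I}\ls\sum_NN^{5/4+\ka/4-4/3}\|u\|_{Y^{4/3}}.
\]
So smooth solutions exist up to that time.

We conclude with the usual frequency envelope argument \cite{Tao,ABITZ}. Let $\theta=4/3$ if $\sigma<4/3$, and otherwise let $\theta>\sigma$ be an integer. Let $u^j$ be the solution with data $P_{\le2^j}(u_0,F)$. For small $\delta>0$, put
\[
c_j=\sum_i2^{-\delta|i-j|}2^{i\sigma}\big(\|P_{2^i}u_0\|_{L^2}+\|P_{2^i}F\|_{L^1L^2}\big),
\]
where the means are included in the term $i=0$. Then $(c_j)\in\ell^2$, and
\[
\|u^j\|_{L^\I B^\theta}\ls2^{j(\theta-\sigma)}c_j,\qquad\|u^{j+1}-u^j\|_{L^\I B^{s-1}}\ls2^{-j(\sigma+1-s)}c_j .
\]
Hence $\|P_{2^i}(u^{j+1}-u^j)\|_{L^\I L^2}\ls2^{-i\sigma-\delta|i-j|}c_j$. So $u^j$ converges in $C([0,T];H^\sigma)$ to a solution, uniformly on compact sets of data. Each $u^j$ depends continuously on the data, by \eqref{diff} and interpolation. This proves Theorem \ref{main}. \qed

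\subsection{Global Existence Results}
Substituting $\ka=\al-1$ in \eqref{poly} shows that $\al/2>s_c$ exactly when $23\al^2-10\al-15>0$. This is the range in Corollary \ref{glob}. By approximation, the quantities
\[
\int u^2\qquad\text{and}\qquad\frac12\sum_{\xi\ne0}\frac{p(\xi)}\xi|\hat u(\xi)|^2-\int\mathcal F(u)
\]
are conserved, and so is the mean. As in \cite{MT22}, they bound $\|u\|_{H^{\al/2}}$. For small data, use $|\mathcal F(u)-f(0)u|\ls u^2$ for $|u|\le1$ and a continuity argument. If $\mathcal F$ is bounded above, the bound is immediate. In the last case, use the Gagliardo--Nirenberg inequality and $(q-1)/\al<2$. Theorem \ref{main} can then be iterated. \qed

\section{Non-Uniqueness Below the Threshold}

Let $\sigma=s_c$ in case (i) of Theorem \ref{neg} and $\sigma=s_1$ in case (ii), so that $s<\sigma$. Choose a constant $u_0$ at which $f''$, $f'''$ and $f^{(4)}$ are all nonzero. After subtracting $u_0$ and making a Galilean change of variables, we may assume
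\[
u_0=0,\qquad f(u)=f_2u^2+f_3u^3+f_4u^4+O(u^5),\qquad f_2f_3f_4\ne0 .
\]
Write $F[u]=\cL u+\p_xf(u)$. Below, $K$ is a large power of a fixed large dyadic number $\varrho$. We put $\la=K^\eta$, where $\eta>0$ is small in terms of $\al$ and $s$. The notation $o(1)$ refers to $K\to\I$.

\subsection{Traps}\label{traps}
\emph{Case (i).} Take a smooth nondecreasing $h$ with $h(t+\log\varrho)=h(t)+\log\varrho$, $h=0$ on $[-1,2]$, and $|h''|\le1$. The function $p_0(\xi)=\xi^2e^{(\al-1)h(\log\xi)}$ satisfies the bounds of Hypothesis \ref{h1}. It equals $K^{\al-1}\xi^2$ on $[K/2,7K]$.

Choose a dyadic $n$ such that $k=n^2$ satisfies $k\sim(K^{\al+1}/k)^{\ka_c/\al}$. Set $c=2K^{\al+1}/k$, and define $p$ on $[K,5K]$ by
\[
p(\xi(j))=\frac{cj^2}2,\qquad\xi(j)=\frac Knj+\frac{j(j+1)}2,
\]
with $j$ a real parameter. This function and its first two derivatives differ from those of $p_0$ by a relative error $O(k/K)$. We join it to $p_0$ with a cutoff at scale $K$. Doing so for all large $K$, and extending oddly, gives a symbol satisfying Hypothesis \ref{h1}. Put
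\[
\Xi=\{\xi(j):j\in\mathbb Z,\ n\le j\le4n\},\qquad A=\la n^{-1/2}K^{-\sigma}.
\]
The point of the construction is that
\[
\xi(j+l)-\xi(j)-\xi(l)=jl,\qquad p(\xi(j+l))-p(\xi(j))-p(\xi(l))=c\,jl .
\]

\emph{Case (ii).} Put $n=k=1$, $\Xi=\{K,2K+1\}$, $c=p(2K+1)-2p(K)$ and $A=\la K^{-\sigma}$.

In both cases $c\sim K^{\al+1}/k$. Choose an integer $N$ with $|p'(N)-c|\ls N^{\al-1}$, and set
\[
U=2\operatorname{sgn}(f_4)A\sum_{\xi\in\Xi}\cos(\xi x+p(\xi)t),\qquad\cA=A\,\#\Xi .
\]
For small $\eta$ we have
\begin{equation}\label{par}
Nk\ls K^2,\qquad K\le N^{3/5},\qquad\cA\le K^{-1/2},\qquad\|U\|_{H^s}\le\la^{-1}.
\end{equation}
Expanding the powers of $U$ gives
\[
2f_2U+3f_3U^2+4f_4U^3=a_0+N^{-1}V(x+ct)+b .
\]
Here $a_0=O(\cA^2)$ is a constant. The term $b$ is a sum of modes $b_{m,\tau}e^{i(mx+\tau t)}$ with
\[
K/n\ls|m|\ls K,\qquad|\tau|\ls N^\al k,\qquad\sum|b_{m,\tau}|/|m|\ls\cA/K .
\]
The potential $V(y)$ is a positive multiple, of size $NA^3$, of $\cos y$ in case (ii). In case (i) it is such a multiple of $\sum\cos(jly)$, summed over $j,l\ge n$ with $j+l\le4n$. With $V_0=V(0)$,
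\begin{equation}\label{well}
V_0-V(y)\sim V_0\min(1,k^2y^2)\qquad(|y|\le\pi).
\end{equation}
To see the lower bound in case (i), let $\|\theta\|$ be the distance to $2\pi\mathbb Z$. Then $\sum_{n\le l<2n}(1-\cos l\theta)\gtrsim n\min(1,n^2\|\theta\|^2)$. Put $\theta=jy$ and sum over $n\le j<2n$. If $|y|\le1/n$, then $\|jy\|\ge n|y|$. Otherwise, one of any two consecutive $j$ has $\|jy\|\ge1/(2n)$.

Define $k_*$ by $N^{\al-1}k_*^4=V_0k^2$, and put $\fg=N^{\al-1}k_*^2$. The equality in \eqref{crit}, or the definition of $s_1$, gives $k_*\sim\la^{3/4}N^{2\sigma-1}$. Hence
\begin{equation}\label{par2}
k=o(k_*),\qquad\la^3N^{2s-1}\le k_*\le N^{1/12},\qquad\fg\le V_0\ls N^{1/4}.
\end{equation}

Let $\Delta=N^{9/20}$, and let $\Pi$ now be the sharp projection to frequencies $|m|\le\Delta$. On its range, define
\[
H=\Pi\big(q(D_x)-V\big)\Pi,\qquad q(m)=p(N+m)-p(N)-(c+a_0)m .
\]
Let $E_0$ be the lowest eigenvalue of $H$, and $\psi$ a normalized eigenvector.

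\begin{lem}\label{ground}
The eigenvalue $E_0$ is simple, and is at distance $\gtrsim\fg$ from the rest of the spectrum. Moreover,
\[
|E_0|\ls V_0,\qquad H-E_0+\fg\gtrsim N^{\al-1}(D_x^2+k_*^2),\qquad\|\psi\|_{L^4}^4\sim k_*,\qquad\|\psi\|_A\ls k_*^{1/2}.
\]
\end{lem}
\begin{proof}
In the variable $Y=k_*y$, the operator $\fg^{-1}(H+V_0)$ is the compression of $Q_K(D_Y)+W_K(Y)$. Here $Q_K$ is convex, with $Q_K(\zeta)+C\sim1+\zeta^2$. By \eqref{well}, $W_K\sim\min(k_*^2/k^2,Y^2)$. Also $W_K-\gamma_KY^2\to0$ locally uniformly, for some $\gamma_K\sim1$.

By the min-max principle, the two lowest eigenvalues of this operator are bounded. This gives the first two bounds. It also shows that the rescaled eigenfunctions are bounded in $H^1$ and tight, which gives the last two.

Suppose the difference of these eigenvalues tends to zero along a subsequence. Passing to the limit, we find two orthonormal solutions of $Q(D_Y)\phi+\gamma Y^2\phi=e\phi$, with $Y\phi\in L^2(\R)$ and $Q$ continuous. Their Fourier transforms are $H^1$ solutions of the same second order ordinary differential equation. Their Wronskian is constant and integrable, hence zero. This is a contradiction.
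\end{proof}

\subsection{An Unstable Approximate Solution}

\begin{prop}\label{amp}
There is a smooth real $\bar u$ such that, uniformly in time,
\[
\|\bar u\|_{H^s}\ls\la^{-1},\qquad\|F[\bar u]\|_{H^s}\ls1,\qquad\|\bar u\|_{H^4}+\|\p_t\bar u\|_{H^4}\le K^C,
\]
and with the following property. Let $S(t,t')$ be the propagator of $\cL w+\p_x(f'(\bar u)w)=0$ on the space $\dot H^{-1/2}$ of functions of mean zero. Then $\|S(t,t')\|\ls e^{C\la|t-t'|}$. For each $t\ge0$ there is an integer $\xi_*\sim N$ such that
\[
\|S(t,0)e^{i\xi_*x}\|_{\dot H^{-1/2}}\gtrsim N^{-1}2^{\la t}.
\]
\end{prop}
\begin{proof}
\textbf{Step 1: construction.}
Choose $\beta>0$ so that $\mu:=3f_3N\beta^2\|\psi\|_{L^4}^4$ has modulus $\la$. Put
\[
\Phi_+=\beta e^{i(Nx+\omega t)}\psi(x+ct),\qquad\omega=p(N)-Na_0+E_0-2\mu,
\]
and $\Phi_-=\overline{\Phi_+}$, $\Phi=\Phi_++\Phi_-$. With $B=(\la/N)^{1/2}$, we have
\[
\|\Phi\|_A\ls B,\qquad\|\Phi\|_{H^s}\ls\la^{-1},\qquad|\omega-p(N)|\ls N^{1/2}.
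\]
The modes of $\Phi$ have modulation $o(N^\al)$. The eigenvalue equation gives
\[
\big\|\cL\Phi+\p_x\big((a_0+N^{-1}V(x+ct))\Phi\big)\big\|_{H^s}\ls\Big(\la+\frac{V_0\Delta}N+\frac{V_0k_*}\Delta\Big)\|\Phi\|_{H^s}\ls1 .
\]
The three errors come from $2\mu$, from replacing $D_x$ by $N$ in the potential term, and from $\Pi$.

Let $\mathcal I$ multiply the mode $e^{i(mx+\tau t)}$ by $m/(p(m)-\tau)$, and annihilate the modes with $m=0$. Thus $\cL\mathcal I=-\p_x$. Define
\[
\bar u=U+\Phi+u^c,\qquad u^c=\mathcal I\big(f_2U^2+b\Phi+(f_2+3f_3U)(\Phi_+^2+\Phi_-^2)\big).
\]
In the three terms, the denominators are $\gtrsim K^\al|m|$, $\gtrsim N^\al|m'|$ and $\gtrsim N^{\al+1}$, where $m'$ is the frequency in $b$. Put $\|z\|_*=\sum(N+|m|)|\hat z(m)|$. By \eqref{par},
\[
\|u^c\|_*\ls N\cA^2K^{-\al}+N\cA B/K\ls1,\qquad\|u^c\|_{H^s}\ls\la^{-1},\qquad\cA\|u^c\|_{H^{s+1}}\ls1 .
\]
Since $\|f'(\bar u)\|_\I\ls\cA$, the tame product estimate gives $\|f(\bar u)-f(U+\Phi)\|_{H^{s+1}}\ls1$.

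The terms of $f(U+\Phi)$ that have not been accounted for are
\[
O(U^3),\quad O(U^4)\Phi,\quad O(U^2)\Phi^2,\quad O(\Phi^3),\quad2(f_2+3f_3U)|\Phi_+|^2 .
\]
Their $H^{s+1}$ norms are bounded, respectively, by constant multiples of
\[
K\cA^2/\la,\quad N\cA^4/\la,\quad N\cA^2B/\la,\quad NB^2/\la,\quad K^{s+1}B^2 .
\]
All are $O(1)$ by \eqref{par}. This proves the bounds on $\bar u$.

Taylor's formula, taken to high order, similarly gives
\begin{equation}\label{aexp}
a:=f'(\bar u)=a_0+N^{-1}V(x+ct)+b+(2f_2+6f_3U)\Phi+3f_3\Phi^2+a^c,
\end{equation}
with $\|a^c\|_*=o(\la)$.

\medskip\noindent\textbf{Step 2: a normal form.}
The function $y=|D_x|^{-1/2}w$ solves $\cL y=\mathcal Wy$. The matrix $\mathcal W$ has entries $-i\operatorname{sgn}(\xi)|\xi\xi'|^{1/2}\hat a(\xi-\xi')$, for $\xi,\xi'\ne0$. Norms in the rest of the proof are $L^2$ norms.

By Schur's test, any part of $\mathcal W$ whose rows or columns lie in $|\xi|\ls M$, with $M\in\{K,N\}$, has norm $O(M\cA+\sqrt{M\la})$. This is
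\begin{equation}\label{schur}
O(\sqrt{K\la})\ \text{ for }M=K,\qquad O(N\cA+\sqrt{N\la})=O(NK^{-1/2})\ \text{ for }M=N .
\end{equation}

Call $\{||\xi|-N|\le\Delta\}$ the window. The entries with $\xi\xi'>0$ and both indices outside the window form a skew-adjoint matrix, which we keep. All other entries have $|\xi\xi'|^{1/2}\ls N+|\xi-\xi'|$, so $a^c$ contributes $o(\la)$ to them. We sort the remaining contributions by the modes $(m,\tau)$ of \eqref{aexp}, where $m=\xi-\xi'$. Put $\Omega=\tau+p(\xi')-p(\xi)$ and $\xi_{\min}=\min(|\xi|,|\xi'|)$. We shall remove some contributions; their \emph{size} means the Schur norm after division by $\Omega$.
\begin{enumerate}
\item For $a_0+V/N+6f_3|\Phi_+|^2$, we keep the entries with $\xi\xi'>0$, which are skew-adjoint. Those with $\xi\xi'<0$ have norm $o(1)$.
\item For $b$ and $\xi\xi'>0$, we have $|\Omega|\sim N^\al|m|$. We remove these entries, of size $O(\cA/K)$.
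\item For $b$ and $\xi\xi'<0$, both indices are $O(K)$. The part $b-2f_2U$ has norm $O(K\cA^2)=O(1)$. For $2f_2U$, \eqref{res} gives $|\Omega|\gtrsim K^\al\xi_{\min}$. We remove it; its size is $O(\cA K^{-1/2})$.
\item For $6f_3U\Phi$, the entries with $\xi_{\min}\le CK$ have norm $O(\sqrt{NK}\cA B)=O(\la^{1/2})$. For its other entries, and for $2f_2\Phi$, \eqref{res} gives $|\Omega|\gtrsim N^\al\xi_{\min}$. We remove these, of size $O(BN^{-1/2})$.
\item For $3f_3\Phi_\pm^2$, we keep the entries with $\xi\xi'<0$ and both indices in the window. For the other entries with $\xi\xi'<0$, put $q_0(m)=p(N+m)-p(N)-cm$. By convexity,
\[
|\Omega|\ge q_0(|\xi|-N)+q_0(|\xi'|-N)-CN^{1/2}\gtrsim\Delta^2 .
\]
If $\xi\xi'>0$, one index is near $\pm3N$ and $|\Omega|\gtrsim N^{\al+1}$. We remove all these, of size $O(\la\Delta^{-2})$.
\end{enumerate}

Let $\mathcal S$ be the sum of the removed contributions, each divided by $i\Omega$. Let $\mathcal W'$ be the sum of those kept. Then $\|\mathcal S\|=o(1)$, and $\tilde y=y-\mathcal Sy$ satisfies
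\[
\cL\tilde y=\mathcal W'\tilde y+(\mathcal W'\mathcal S-\mathcal S\mathcal W)y+o(\la)\|y\|=\mathcal W'\tilde y+o(\la)\|y\| .
\]
For the last equality, multiply each size by \eqref{schur}, with $M=K$ in (3) and $M=N$ elsewhere. The products are $O(NK^{-2})$, $O(\cA\la^{1/2})$, $O(\la^{1/2}K^{-1/2})$ and $O(\la N^{-3/20})$.

Let $\tilde y_+$ be the positive-frequency part of $\tilde y$. Write its part in the window as $e^{i(Nx+\omega t)}v(t,x+ct)$. Put $g=3f_3N\beta^2$, $H_0=H-E_0$ and $H_1=H_0+\fg$. Then
\begin{align}
\tfrac d{dt}\|\tilde y_+\|^2&=2\operatorname{Re}\Big(-ig\int\psi^2\bar v^2\Big)+o(\la)\|y\|^2,\label{en}\\
\p_tv&=i(H_0+2\mu)v-ig\Pi\big(2|\psi|^2v+\psi^2\bar v\big)+e+o(\la)\|y\| .\label{env}
\end{align}
Here $e$ is the input from outside the window, through $V$ and $|\psi|^2$. The modes of $g|\psi|^2$ with $|m|\ge\Delta/2$ have total size $o(\la)$. So we may take $e$ supported in $|m|\ge\Delta/2$, with $\|e\|\ls V_0\|y\|$. By Lemma \ref{ground},
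\[
\|H_1^{-1/2}e\|\ls V_0\Delta^{-1}\|y\|,\qquad|\langle e,\psi\rangle|\ls V_0k_*\Delta^{-1}\|y\|,
\]
and both are $o(1)\|y\|$. Since $|g|\|\psi\|_\I^2\ls\la$, \eqref{en} gives the upper bound for $S(t,t')$.

\medskip\noindent\textbf{Step 3: growth.}
Let $z=\langle v,\psi\rangle$. The symmetric bilinear form
\[
\mathcal B(v,v')=g\int\bar\psi^2vv'-\mu\langle v,\psi\rangle\langle v',\psi\rangle
\]
has norm $O(\la)$ and vanishes at $(\psi,\psi)$. By the spectral gap, the integral $\mathcal X(v,v')=\int_0^\I\mathcal B(e^{-\theta H_0}v,e^{-\theta H_0}v')d\theta$ converges, and
\[
\mathcal X(H_0v,v')+\mathcal X(v,H_0v')=\mathcal B(v,v'),\qquad|\mathcal X(v,v')|\ls\la\fg^{-1/2}\|H_1^{-1/2}v\|\|v'\| .
\]

Let $J=[t_0,t_0+1/\la]$, and normalize $\|\tilde y_+(t_0)\|=1$. Then $\|y\|\ls1$ on $J$. Differentiate $\mathcal X(v,v)$ and $\mathcal X(v,\psi)$ using \eqref{env}. Since $\la=o(\fg)$, the integrals of $\mathcal B(v,v)$ and $\mathcal B(v,\psi)$ over subintervals of $J$ are $o(1)$. Hence \eqref{en} and \eqref{env} give, on $J$,
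\begin{align*}
z(t)&=z(t_0)-i\mu\int_{t_0}^t\bar z+o(1),\\
\|\tilde y_+(t)\|^2&=1+2\operatorname{Re}\Big(-i\mu\int_{t_0}^t\bar z^2\Big)+o(1).
\end{align*}

Thus $z$ is within $o(1)$ of a solution of $\dot z=-i\mu\bar z$, and $\|\tilde y_+\|^2-|z|^2$ changes by $o(1)$. Write $z=e^{i\vartheta}(z_1+iz_2)$, where $-i\mu e^{-2i\vartheta}=\la$. Across $J$, up to errors $o(1)$, the coordinate $z_1$ is multiplied by $\exp(1)$ and $z_2$ by $\exp(-1)$. So $\|\tilde y_+\|^2-z_1^2$ increases by at most $o(1)$. It follows that the cone $\|\tilde y_+\|^2\le2z_1^2$ is preserved, and that $|z_1|$ at least doubles in it.

The datum $y_+=e^{i\vartheta}e^{iNx}\psi$ lies in this cone, so its solution has norm $\gtrsim2^{\la t}$. The corresponding $w(0)$ satisfies $\|w(0)\|_A\ls N$. One of its Fourier modes therefore gives the lower bound.
\end{proof}

\subsection{The Cascade}
For a smooth $u$, the function $u+w$ solves \eqref{eq} with force $F[u]$ exactly when
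\begin{equation}\label{weq}
\cL w+\p_x\big(f(u+w)-f(u)\big)=0 .
\end{equation}
We consider smooth $w$ of mean zero, and write
\[
X_0=\|w\|_{\dot H^{-1/2}},\qquad X_1=\|w\|_{H^{\al+1/2}} .
\]
By Section 6, $w$ exists and remains smooth as long as $X_1$ is bounded.

Let $W$ be real with mean zero, and let $W_+$ be its positive-frequency part. If $\cL W+\p_x(aW)=0$, then only $\int aW_+^2$ contributes to the derivative of $\|W\|_{\dot H^{-1/2}}^2$. Computing a Hilbert--Schmidt norm gives
\begin{equation}\label{hank}
\Big|\int aW_+^2\Big|\ls\|a\|_{H^{1/2+2\theta}}\|W\|^2_{\dot H^{-\theta}}\qquad(\theta\ge0).
\end{equation}

\begin{lem}\label{high}
There is $C_0$ with the following property. Let $\Gamma\ge1$, and suppose that on an interval $[0,t_1]\subset[0,1]$,
\[
|u|\le1,\qquad\|u\|_{L^\I H^4}+\|\p_tu\|_{L^1H^4}\le\Gamma,\qquad X_1\le(C_0\Gamma)^{-C_0}.
\]
Then $\sup X_1\le C_0\big(X_1(0)+\Gamma^{C_0}\sup X_0\big)$.
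\end{lem}
\begin{proof}
The function $W=\p_tw$ satisfies
\[
\cL W+\p_x(f'(u+w)W)=-\p_x\big((f'(u+w)-f'(u))\p_tu\big).
\]
Put $X'=\sup\|w\|_{H^\al}$. By \eqref{weq}, $\|W\|_{\dot H^{-1/2}}$ and $X_1$ are comparable up to $O(\Gamma^CX')$, and $\|W\|_{\dot H^{-1}}\ls\Gamma^CX'$. Apply \eqref{hank} with $\theta=1$ to $f'(u)$, and with $\theta=1/2$ to $f'(u+w)-f'(u)$. The source has $L^1\dot H^{-1/2}$ norm $O(\Gamma^CX')$. We obtain
\[
\sup X_1^2\ls X_1(0)^2+\Gamma^CX'\sup X_1+\Gamma^C\sup X_1^3 .
\]
Absorb the last term, and interpolate $X'$ between $X_0$ and $X_1$.
\end{proof}

\begin{prop}\label{step}
There are $C_1,C_2$ such that the following holds for all large $K$. Let $w(0)$ satisfy $X_1\le(\varrho K)^{-C_2}$ and $X_0\ge(\varrho K)^{-C_1-C_2}$. Then there is $u\in C_c^\I((0,\la^{-1/2})\times\T)$ with
\[
\|u\|_{L^\I H^s}+\|F[u]\|_{L^1H^s}\le\la^{-1/2}
\]
such that the solution of \eqref{weq} satisfies $X_1\le K^{-C_2}$ on $[0,\la^{-1/2}]$, and $X_0\ge K^{-C_1-C_2}$ at the final time. Each derivative of $u$ is bounded independently of $w(0)$.
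\end{prop}
\begin{proof}
Put $\delta=K^{-C_2}$ and $\delta'=\delta K^{-C_1}$. The function $u$ below will satisfy the hypotheses of Lemma \ref{high} with $\Gamma=K^C$, where $C$ does not depend on the later choices. Fix $C_1>CC_0+2$. The constant $C_2$ is chosen last, and large.

By Lemma \ref{high} and continuity, $X_1\le\delta$ as long as $X_0\le8\delta'$. By \eqref{hank}, $X_0$ changes by a factor $1+o(1)$ on any interval where $\int\|u\|_{H^4}dt=o(1)$ and $X_1\le\delta$. If $X_0(0)\ge2\delta'$, we take $u=0$ and use Lemma \ref{high} with $\Gamma=1$. So assume $X_0(0)<2\delta'$.

The bounds on $w(0)$ provide $0<\xi_1\le K^{C_1}$ with $|\hat w(0,\xi_1)|\ge\delta K^{-2C_1}$. Put $t_*=C_3\la^{-1}\log K$, with $C_3$ to be chosen. Let $\xi_*$ be given by Proposition \ref{amp} for $t=t_*$.

\emph{Transfer to the mode $\xi_*$.} On $[0,1/K]$, take
\[
u=K^{-C_4}\zeta(Kt)\cos\big((\xi_*-\xi_1)x+(p(\xi_*)-p(\xi_1))t+\theta\big),
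\]
where $\zeta\in C_c^\I(0,1)$ has integral one. Two iterations of Duhamel's formula show that $e^{-ip(\xi_*)/K}\hat w(1/K,\xi_*)$ is a trigonometric polynomial of degree one in $\theta$, up to an error $O(N\delta(K^{C_1+2-2C_4}+\delta))$. Its coefficient of $e^{i\theta}$ is $-if_2\xi_*K^{-C_4-1}\hat w(0,\xi_1)$.

Take $C_4$ large in terms of $C_1$. Then $u$, $\p_tu$ and $F[u]$ are $O(1/K)$ in $H^4$. For some $\theta$, the function $w^0=w(1/K)$ satisfies
\[
|\hat w^0(\xi_*)|\ge\delta K^{-C_5},
\]
where $C_5$ depends only on $C_1$.

\emph{Amplification.} Next take $u=\zeta_1(t)\bar u(t-t_1,x+x_0)$, where $\zeta_1$ rises from $0$ to $1$ on $[1/K,t_1]$ and $t_1=K^{-1}+K^{-C_6}$. Since $X_1\le\delta$, interpolation and Duhamel's formula give $\|w(t_1)-w^0\|_{\dot H^{-1/2}}\ls K^{C-C_6}\delta$.

Suppose that, for every $x_0$, we have $X_0<4\delta'$ on $[t_1,t_1+t_*]$. Comparison with the linearized equation gives
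\[
X_0(t_1+t_*)\ge\|S(t_*,0)\sT_{x_0}w^0\|_{\dot H^{-1/2}}-K^{C(1+C_3)}\big(K^{-C_6}\delta+\delta^2\big).
\]
Averaging against $e^{i\xi_*x_0}$ shows that, for some $x_0$, the first term is at least
\[
|\hat w^0(\xi_*)|\,\|S(t_*,0)e^{i\xi_*x}\|_{\dot H^{-1/2}}\gtrsim\delta K^{-C_5}N^{-1}K^{C_3\log2}.
\]
Choose $C_3$ so that this exceeds $2\delta$, and then choose $C_6$ and $C_2$ large. We get a contradiction.

So, for some $x_0$, the norm $X_0$ reaches $4\delta'$ by the time $t_1+t_*$. At the first such time, let $\zeta_1$ fall to zero in time $K^{-C_6}$, and keep $u=0$ afterwards. From then on $X_0\in[2\delta',8\delta']$. Finally, Proposition \ref{amp} gives
\[
\|F[u]\|_{L^1H^s}\ls t_*+\la^{-1}+K^{C-C_6}=o(\la^{-1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $K_j=\varrho^j$ for $j\ge j_0$, with $j_0$ large. Put $t_j=\sum_{i\ge j}K_i^{-\eta/2}$ and $T=t_{j_0}$. For $l>j_0$, start at time $t_l$ from $w=\frac1{10}K_l^{-C_2}\cos x$. Apply Proposition \ref{step} successively on $[t_{j+1},t_j]$, for $j=l-1,\dots,j_0$.

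On each fixed interval $[t_{j+1},t_j]$, the resulting functions $u$ are bounded in every $C^m$, uniformly in $l$. The functions $w$ are bounded in $L^\I H^{3/2}$ and equicontinuous in $H^1$. A diagonal subsequence converges as $l\to\I$ to a smooth $u$ on $(0,T]\times\T$ and a solution $w\in C((0,T];H^1)$ of \eqref{weq}. On $[t_{j+1},t_j]$ they satisfy
\[
\|u\|_{L^\I H^s}+\|F[u]\|_{L^1H^s}\le K_j^{-\eta/2},\qquad\|w\|_{L^\I H^1}\le K_j^{-C_2},\qquad w(t_j)\ne0 .
\]
Therefore $F=F[u]$ belongs to $L^1(0,T;H^s)$, and its norm tends to zero as $j_0\to\I$. Both $u$ and $u+w$ belong to $C([0,T];H^s)$, vanish at $t=0$, and solve \eqref{eq} with this force. They differ at each time $t_j$, and $t_j\to0$.
\end{proof}

\end{document}
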